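\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}
\def\e{\mathrm e}\def\dif{\mathrm d}\def\eps{\varepsilon}\def\p{\partial}
\def\sL{\mathscr L}\def\sA{\mathscr A}\def\cT{\mathcal T}\def\cQ{\mathcal Q}
\def\<{\langle}\def\>{\rangle}
\def\ba{\bar\alpha}
\def\Wt{\mathcal W_{{\bf d}_\theta}}
\allowdisplaybreaks

\begin{document}

\title[Sharp rates of EM schemes for invariant measures]{Sharp convergence rates of EM schemes for invariant measures of stable SDEs in the whole range $\alpha\in(0,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:}
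We determine the worst-case order at which the invariant measure of the Euler--Maruyama scheme approaches that of a dissipative SDE with $\gamma$-H\"older coefficients and multiplicative $\alpha$-stable noise, for all $\alpha\in(0,2)$ and $\gamma\in((1-\alpha)_+,1]$. In the Wasserstein metric with cost $|x-y|^\gamma\wedge1$ the order is $\min\{\alpha,\alpha+2\gamma-1\}$ for $\alpha\leq1$ and $\min\{1,2\gamma/\alpha\}$ for $\alpha\geq1$. In total variation it is $\alpha+\gamma-1$ and $\gamma/\alpha$, respectively. For $\alpha<1$, resonance between the step size and the drift limits the order to $\alpha$ even for smooth coefficients, and in dimension $d\geq3$ a further logarithmic loss is unavoidable.}

\section{Introduction}

Langevin Monte Carlo methods sample from a probability measure by discretizing an ergodic stochastic differential equation (SDE). For heavy-tailed targets the Brownian noise is often replaced by a stable one (see \cite{ZZ23} and references therein). A scheme with a fixed step has its own invariant measure, and the distance from this measure to the target is a bias that no length of simulation removes. This paper determines the order of that bias.

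Let $\alpha\in(0,2)$ and let $L$ be the isotropic stable process in $\R^d$ with L\'evy measure $|z|^{-d-\alpha}\dif z$. We consider
\begin{equation}\label{sde}
\dif X_t=b(X_t)\dif t+\sigma(X_{t-})\dif L_t
\end{equation}
and its Euler--Maruyama (EM) scheme with step $\eta$,
\begin{equation}\label{em}
Y_{k+1}=Y_k+\eta b(Y_k)+\sigma(Y_k)(L_{(k+1)\eta}-L_{k\eta}).
\end{equation}
Fix $\gamma\in((1-\alpha)_+,1]$ and $\kappa_0,\kappa_1,\kappa_2>0$. We call $(b,\sigma)$ \emph{admissible} if, for all $x,y,\xi\in\R^d$,
\begin{gather}
\begin{gathered}
\kappa_0^{-1}|\xi|\leq|\sigma(x)\xi|\leq\kappa_0|\xi|,\qquad\|\sigma(x)-\sigma(y)\|\leq\kappa_0|x-y|^\gamma,\\
|b(0)|\leq\kappa_0,\qquad|b(x)-b(y)|\leq\kappa_0(|x-y|^\gamma+|x-y|),
\end{gathered}\tag{${\bf H}^\gamma$}\label{H}\\
\<x,b(x)\>\leq-\kappa_1|x|^2+\kappa_2.\tag{{\bf D}}\label{D}
\end{gather}
Then \eqref{sde} is weakly well posed \cite{CZZ21,MZ22}, and its semigroup $P_t$ has a unique invariant probability measure $\mu$ \cite{ZZ23}. For small $\eta$ the chain \eqref{em} has a unique invariant probability measure $\mu_\eta$ (Lemma \ref{tail}).

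For $\theta\in[0,1]$ let $\Wt$ be the Wasserstein metric with cost ${\bf d}_\theta(x,y)=|x-y|^\theta\wedge1$. We set ${\bf d}_0(x,y)={\bf1}_{x\neq y}$, which gives the total variation distance. Chen, Xu, Zhang and Zhang \cite[Theorem 1.2]{CXZZ24} proved for admissible coefficients that
\begin{equation}\label{old}
\mathcal W_{{\bf d}_\gamma}(\mu,\mu_\eta)\lesssim\eta^{\gamma\wedge(2\alpha-1-\eps)}\ \ \text{if }\alpha\in(\tfrac12,1],\qquad
\mathcal W_{{\bf d}_\gamma}(\mu,\mu_\eta)\lesssim\eta^{\gamma/\alpha}\ \ \text{if }\alpha\in(1,2).
\end{equation}
They left open the range $\alpha\leq\frac12$ and the sharpness of these rates. We answer both questions.

\subsection{Main results}
Let $\Theta=(d,\alpha,\gamma,\kappa_0,\kappa_1,\kappa_2)$. For $\theta\in[0,\gamma]$ put
$$
\ba:=\alpha\vee1,\qquad\beta:=\gamma-(1-\alpha)_+\in(0,\alpha\wedge1],\qquad r:=\frac{(\beta+\theta)\wedge\alpha}{\ba}.
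$$
Let $k_\alpha=0$ for $\alpha>1$, $k_\alpha=1$ for $\alpha<1$, and $k_1=2$. Define $k=0$ if $\beta+\theta<\alpha$, $k=k_\alpha$ if $\beta+\theta>\alpha$, and $k=k_\alpha+1$ if $\beta+\theta=\alpha$.

\begin{theorem}\label{upper}
Let $\alpha\in(0,2)$, $\gamma\in((1-\alpha)_+,1]$ and $\theta\in[0,\gamma]$. There are $\eta_0=\eta_0(\Theta)>0$ and $C=C(\Theta,\theta)$ such that, for every admissible pair and every $\eta\in(0,\eta_0)$,
$$
\Wt(\mu,\mu_\eta)\leq C\eta^r|\log\eta|^k.
$$
\end{theorem}

At the two ends of the range of $\theta$ the exponent $r$ is as follows.
$$
\begin{array}{c|cc}
&\alpha\leq1&\alpha\geq1\\\hline
\theta=\gamma&\min\{\alpha,\ \alpha+2\gamma-1\}&\min\{1,\ 2\gamma/\alpha\}\\
\theta=0&\alpha+\gamma-1&\gamma/\alpha
\end{array}
$$
The first row is strictly larger than the exponent in \eqref{old} for all parameters covered there. The next result shows that $r$ cannot be increased.

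\begin{theorem}\label{lower}
Let $d\geq1$ and let $\alpha,\gamma,\theta$ be as above. There are $\kappa_0,\kappa_1,\kappa_2,c>0$ for which the following hold.
\begin{enumerate}[\rm(i)]
\item For every small $\eta$ there is an admissible pair with $\Wt(\mu,\mu_\eta)\geq c\eta^r$.
\item There are a single admissible pair and a sequence $\eta_n\downarrow0$ with $\Wt(\mu,\mu_{\eta_n})\geq c\eta_n^r/|\log\eta_n|$. If $\beta+\theta\geq\alpha$, the logarithm can be omitted, and the pair can be taken smooth, with bounded derivatives of all positive orders and with $-b$ strongly monotone.
\item If $d\geq3$ and $\alpha\leq1$, then for every small $\eta$ there is an admissible pair with $b$ smooth and $\sigma=\mathbb I$ such that $\Wt(\mu,\mu_\eta)\geq c\eta^\alpha|\log\eta|$.
\end{enumerate}
\end{theorem}

\begin{remark}
The supremum of $\Wt(\mu,\mu_\eta)$ over this admissible class is therefore always $\eta^{r+o(1)}$. It is comparable to $\eta^r$ if $\beta+\theta<\alpha$, to $\eta$ if $\beta+\theta>\alpha>1$, and to $\eta^\alpha|\log\eta|$ if $\beta+\theta>\alpha$, $\alpha<1$ and $d\geq3$. In the remaining cases we do not determine the power of the logarithm. These are $\beta+\theta=\alpha$; $\alpha=1<\beta+\theta$; and $\alpha<1$, $\beta+\theta>\alpha$ with $d\leq2$.
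\end{remark}

The method also applies to the usual Wasserstein metric $\mathbb W_1$, whose cost is $|x-y|$.

\begin{theorem}\label{w1}
Let $\alpha\in(1,2)$ and $\gamma\in(0,1]$. Assume \eqref{H} and
\begin{equation}\label{M}
\<x-y,b(x)-b(y)\>\leq-\kappa_1|x-y|^2+\kappa_2,\qquad x,y\in\R^d.
\end{equation}
There are $\eta_0,C>0$ depending only on $\Theta$ such that, for $\eta\in(0,\eta_0)$,
$$
\mathbb W_1(\mu,\mu_\eta)\leq C\eta^{1\wedge(2\gamma/\alpha)}\big(1+{\bf1}_{2\gamma=\alpha}|\log\eta|\big).
$$
\end{theorem}

For $\gamma=1$ this replaces the rate $\eta^{1/\alpha}$ of \cite[Theorem 1.1]{CXZZ24} by $\eta$ under the same hypotheses. The Ornstein--Uhlenbeck (OU) computation in \cite[Appendix B]{CXZZ24} shows that this is optimal.

\subsection{Related work and the novelty}
The closest work is \cite{CXZZ24}. We keep its setting, its use of Stein's method (which goes back in this context to \cite{FSX19}), and its observation that the solution of the Poisson equation grows only logarithmically. For additive noise, $\alpha>1$ and a drift with two bounded derivatives, \cite{CDSX23} gives the rate $\eta^{1-\eps}$ in $\mathbb W_1$; decreasing steps are treated in \cite{CJXX23}. On a finite horizon, weak errors with H\"older coefficients are studied in \cite{MiZ11,FM24}. Recently Jourdain and Menozzi \cite{JM26} obtained the order $1-(1-2\gamma)_+/\alpha$ for additive noise, $\alpha>1$, bounded drift and a finite horizon, by testing against functions as regular as the drift. This does not conflict with Theorem \ref{lower}, whose rough examples for $\alpha>1$ have multiplicative noise.

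Our upper bound combines two estimates, one dyadic frequency at a time. The first is a weighted Schauder estimate for the Poisson equation. Its proof follows the frequency-localized maximum principle used by Ling and Zhao \cite{LZ22}; see also \cite{CMP20} for supercritical Schauder theory. The second says that the density of $\mu_\eta$ has $\beta$ derivatives in weighted $L^1$, uniformly in $\eta$ and with the sharp tail $R^{-\alpha}$. Here we use an idea of Li \cite{Li13}, who subtracts a low-frequency kernel from the stable density. We invoke stationarity of the scheme only in the region where one step is shorter than the wavelength under consideration. This avoids the loss that leads to the exponent $2\alpha-1$ in \eqref{old}.

The supercritical lower bounds rest on step-size resonance, a phenomenon familiar for oscillatory ODEs \cite{HLW06}. At distance $1/\eta$ from the origin, one step of the drift has length of order one. The scheme can then meet a smooth oscillation of the coefficients in the same phase at every step, whereas the SDE averages it out. This region has mass of order $\eta^\alpha$. To obtain the extra logarithm, we preserve the discrepancy for a time of order $|\log\eta|$ with a self-similar flow that coarsens a periodic pattern. It is a compressible, time-reversed relative of the mixing flows in \cite{ACM19}.

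\subsection{Organization and notations}
Section \ref{s2} treats the Poisson equation, and Section \ref{s3} the invariant measure of the scheme. Theorems \ref{upper} and \ref{w1} are proved in Section \ref{s4}, and Theorem \ref{lower} in Section \ref{s5}.

We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on $\Theta$, $\theta$ and fixed auxiliary functions. We put
$$
\<x\>=(1+|x|^2)^{1/2},\qquad\ell(x)=\log(\e+|x|^2),\qquad\|f\|_\ell=\sup|f|/\ell,
$$
and often use $\ell(x+z)\lesssim\ell(x)+\ell(z)$ and $\ba-\gamma=\alpha-\beta$. The number $\eta_0$ is always so small that $\eta_0|b(x)|\leq(1+|x|)/8$.

\section{Regularity of nonlocal Stein/Poisson equations}\label{s2}

\subsection{Frozen operators and dyadic blocks}
Let $\jmath(x,z)=|\det\sigma(x)|^{-1}(|z|/|\sigma(x)^{-1}z|)^{d+\alpha}$. By \eqref{H}, $\jmath\asymp1$ and $|\jmath(x,z)-\jmath(y,z)|\lesssim|x-y|^\gamma$. Define
$$
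\sA_xf(y)=\frac12\int\big(f(y+z)+f(y-z)-2f(y)\big)\frac{\jmath(x,z)}{|z|^{d+\alpha}}\dif z,\qquad\sL_x=\sA_x+b(x)\cdot\nabla.
$$
The generator of \eqref{sde} is $\sL f(x)=\sL_xf(x)$. The semigroup of $\sL_x$ is $S^x_sf(y)=\E f(y+sb(x)+\sigma(x)L_s)$, and the transition operator of \eqref{em} is $Q_\eta f(x)=S_\eta^xf(x)$. The density $q_s^x$ of $\sigma(x)L_s$ satisfies the classical estimate
\begin{equation}\label{q}
q_s^x(z)\asymp s(s^{1/\alpha}+|z|)^{-d-\alpha}.
\end{equation}
For fixed $x$, the operators $\sA_x,\sL_x,S_s^x$ commute with convolutions.

Fix even real Schwartz functions $\phi,K,\psi$ as follows:
\begin{itemize}
\item $\hat\phi=1$ on $\{|\xi|\leq1\}$, and $\hat\phi$ is supported in $\{|\xi|\leq2\}$;
\item $\hat K=1$ on $\{\frac12\leq|\xi|\leq2\}$, and $\hat K$ is supported in $\{\frac14\leq|\xi|\leq4\}$;
\item $\psi$ is a probability density, and $\hat\psi$ is supported in $\{|\xi|\leq\frac1{16}\}$.
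\end{itemize}
For a kernel $\zeta$ write $\zeta_j=2^{jd}\zeta(2^j\cdot)$. The dyadic blocks of a function $u$ are $u_0=\phi*u$ and $u_j=(\phi_j-\phi_{j-1})*u$ for $j\geq1$. Thus $K_j*u_j=u_j$ and $\psi_j*u_j=0$ for $j\geq1$.

If $f$ has spectrum in $\{|\xi|\leq2^{j+1}\}$, $j\geq0$, then $f=\phi_{j+1}*f$, so $\|\nabla f\|_\ell\lesssim2^j\|f\|_\ell$. Splitting the jump integral at $|z|=2^{-j}$ gives
\begin{equation}\label{bern}
\begin{gathered}
\|\sA_xf\|_\ell\lesssim2^{j\alpha}\|f\|_\ell,\qquad\|\sL_xf\|_\ell\lesssim2^{j\ba}\<x\>\|f\|_\ell,\\
\|(\sL_x-\sL_y)f\|_\ell\lesssim2^{j\ba}(|x-y|^\gamma+|x-y|)\|f\|_\ell\lesssim2^{j(\alpha-\beta)}\<2^j(x-y)\>\|f\|_\ell.
\end{gathered}
\end{equation}
Let $m=1$ if $\alpha>1$, and $m=\alpha/2$ otherwise. Put
$$
[u]=\sup_{x,z}\frac{|u(x+z)-u(x)|}{\ell(x)\<z\>^m},\qquad[g]_\theta=\sup_{x\neq y}\frac{|g(x)-g(y)|}{|x-y|^\theta+|x-y|}.
$$
Then $[u]\lesssim\|u\|_\ell$, and $\|\nabla u_0\|_\ell+\sup_{j\geq1}\|u_j\|_\ell\lesssim[u]$. Since $m<\alpha$, the bounds \eqref{bern} also hold for $f=u_0$, $j=0$, with $[u]$ in place of $\|f\|_\ell$.

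We use the following identity twice. If $K_j*H(x,\cdot)=H(x,\cdot)$ for every $x$, and the integrals converge absolutely, then
\begin{equation}\label{freeze}
\int\varrho(x)H(x,x)\dif x=\int(K_j*\varrho)(y)H(y,y)\dif y+\iint\varrho(x)K_j(x-y)\big(H(x,y)-H(y,y)\big)\dif x\dif y.
\end{equation}
It follows by writing $H(x,x)=\int K_j(x-y)H(x,y)\dif y$.

\subsection{A weighted Schauder estimate}
Call $u$ \emph{regular} if it is bounded and $\sum_j2^{j\ba}\|u_j\|_\ell<\infty$. In that case $\sL_xu=\sum_j\sL_xu_j$. The next two lemmas use only \eqref{H}.

\begin{lemma}\label{comm}
For a Schwartz function $\zeta$, a regular $u$ and $j\geq0$,
$$
\|\zeta_j*\sL u-\sL(\zeta_j*u)\|_\ell\leq C_\zeta2^{-j\theta}\Big([u]+\sum_{i\geq1}2^{i(\alpha+\theta-\beta)}\|u_i\|_\ell\Big).
$$
\end{lemma}

\begin{proof}
The commutator at $x$ equals $\sum_iI_i$, where $I_i=\int\zeta_j(x-y)(\sL_y-\sL_x)u_i(y)\dif y$. By \eqref{bern}, $|I_0|\lesssim2^{-j\gamma}[u]\ell(x)$ and $|I_i|\lesssim2^{-j\gamma}2^{i\ba}\|u_i\|_\ell\,\ell(x)$.

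For $i>j$, apply \eqref{freeze} at level $i$ with $\varrho\equiv1$ and $H(y,y')=\zeta_j(x-y)(\sL_y-\sL_x)u_i(y')$. We have $K_i*1=0$ and
$$
H(y,y')-H(y',y')=\big(\zeta_j(x-y)-\zeta_j(x-y')\big)(\sL_{y'}-\sL_x)u_i(y')+\zeta_j(x-y)(\sL_y-\sL_{y'})u_i(y').
$$
Hence $|I_i|\lesssim(2^{j-i}2^{-j\gamma}+2^{-i\gamma})2^{i\ba}\|u_i\|_\ell\,\ell(x)$. So for all $i\geq1$ we have $|I_i|\lesssim2^{-\gamma(i\vee j)}2^{i\ba}\|u_i\|_\ell\,\ell(x)$. Since $\theta\leq\gamma$,
$$
2^{-\gamma(i\vee j)}2^{i\ba}\leq2^{-j\theta}2^{i(\ba-\gamma+\theta)}=2^{-j\theta}2^{i(\alpha+\theta-\beta)}.\qedhere
$$
\end{proof}

\begin{lemma}\label{apriori}
Let $\lambda>0$ and $\eps\in[0,1]$. If $u$ is regular and $(\lambda-\eps\Delta-\sL)u=g$ in the sense of distributions, then, uniformly in $\lambda$ and $\eps$,
$$
\sup_{j\geq1}2^{j(\alpha+\theta)}\|u_j\|_\ell\lesssim[g]_\theta+[u].
$$
\end{lemma}

\begin{proof}
Put $A_j=2^{j(\alpha+\theta)}\|u_j\|_\ell$ and $F=(\lambda-\eps\Delta-\sL)u_j$. By Lemma \ref{comm},
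$$
\|F\|_\ell\lesssim2^{-j\theta}\Big([g]_\theta+[u]+\sum_{i\geq1}2^{-i\beta}A_i\Big).
$$
The sum is finite because $\alpha+\theta-\beta\leq\ba$.

Since $u_j$ is bounded, $|u_j|/\ell$ attains its maximum $M$ at some point $x_0$. Changing the sign of $u$ if necessary, we may assume that $h=M\ell-u_j\geq0$ vanishes at $x_0$. We have $2^{j\alpha}\psi_j(z)\lesssim|z|^{-d-\alpha}$ and $\psi_j*u_j=0$, so
$$
(\eps\Delta+\sL)h(x_0)\gtrsim2^{j\alpha}\psi_j*h(x_0)=2^{j\alpha}M\,\psi_j*\ell(x_0)\gtrsim2^{j\alpha}M\ell(x_0).
$$
On the other hand, $|\Delta\ell|+|\sL\ell|\lesssim1$ gives $(\eps\Delta+\sL)h(x_0)\leq CM+F(x_0)$. Therefore $2^{j\alpha}M\lesssim\|F\|_\ell$ for all $j\geq j_0(\Theta)$, that is,
$$
A_j\lesssim[g]_\theta+[u]+\sum_{i\geq1}2^{-i\beta}A_i,\qquad j\geq j_0.
$$
In particular $\sup_jA_j<\infty$. As $\beta>0$, a tail of the sum can be absorbed on the left. Each of the finitely many remaining $A_i$ is bounded by $C[u]$.
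\end{proof}

\subsection{The Stein/Poisson equation}
For admissible coefficients, \cite[Theorem 1.2]{ZZ23} gives
\begin{equation}\label{erg}
|P_tf(x)-\mu(f)|\leq C\e^{-ct}\<x\>^m\sup_y\frac{|f(y)|}{\<y\>^m},\qquad t\geq0.
\end{equation}
The constants can be chosen to depend only on $\Theta$. Indeed, $\sL\<\cdot\>^m\leq C-c\<\cdot\>^m$, and \cite[Theorem 1.1]{MZ22} bounds the transition density at time one from below on each compact set in terms of $\Theta$. So the quantitative Harris theorem \cite{HM11} applies.

\begin{proposition}\label{poisson}
Let $(b,\sigma)$ be admissible and $g\in C_b^\infty$. Put $\bar g=g-\mu(g)$ and $u=\int_0^\infty\e^{-\lambda t}P_t\bar g\,\dif t$, where $\lambda\in(0,1]$. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $\|g\|_\infty\leq1$ and $[g]_\theta\leq1$;
\item $\alpha>1$, \eqref{M} holds, $\theta=\gamma$ and $\|\nabla g\|_\infty\leq1$.
\end{enumerate}
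Then $u$ is regular, $\sL u=\lambda u-\bar g$, and $[u]\lesssim1$. Moreover, uniformly in $\lambda$ and $j\geq0$,
\begin{equation}\label{blocks}
\|u_j\|_\ell\lesssim2^{-j(\alpha+\theta)},\qquad\|\sL u_j\|_\ell\lesssim2^{-j\theta},\qquad\|\sL\nabla u_j\|_\ell\lesssim2^{j(1-\theta)}.
\end{equation}
In case {\rm(b)} the first two bounds are asserted only for $j\geq1$.
\end{proposition}

\begin{proof}
Let $\sL^n$ be the generator with $b$ replaced by its composition with the projection onto the ball $B_n$. This drift is bounded and still satisfies \eqref{H}. The operator $\sL^n$ has order less than two and bounded H\"older coefficients. Fix $\delta\in(0,\gamma)$. Schauder's estimate for $\Delta$, interpolation, the maximum principle and the continuity method yield $u^n\in C_b^{2+\delta}$ with
$$
(\lambda-n^{-1}\Delta-\sL^n)u^n=\bar g,\qquad\|u^n\|_\infty\leq\|\bar g\|_\infty/\lambda.
$$
By Lemma \ref{apriori} with exponent $\gamma$, the quantity $\sup_j2^{j(\alpha+\gamma)}\|u^n_j\|_\ell$ is bounded in $n$. Since $\alpha+\gamma>\ba$, a subsequence converges in $C^s_{\rm loc}$, for some $s>\ba$, to a regular solution of $(\lambda-\sL)u=\bar g$. It\^o's formula, applied after mollification and localization, identifies this solution with the stated integral.

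In case (a), \eqref{erg} gives $|P_t\bar g(x)|\lesssim1\wedge(\e^{-ct}\<x\>^m)$. Integrating in $t$, we get $\|u\|_\ell\lesssim1$.

In case (b), let $X,X'$ be independent solutions starting from $x+z$ and $x$. By \eqref{M} and $\alpha>1$, the generator of $(X,X')$ maps $\<x-x'\>$ to a function bounded above by $C-\kappa_1\<x-x'\>$. Hence $\E|X_t-X'_t|\lesssim\<z\>$. Together with \eqref{erg} this gives
$$
|P_tg(x+z)-P_tg(x)|\lesssim\<z\>\big(1\wedge(\e^{-ct}\<x\>)\big),
$$
so $[u]\lesssim1$.

The first bound in \eqref{blocks} now follows from Lemma \ref{apriori} with $\eps=0$. Lemma \ref{comm} then shows that
\begin{equation}\label{Lu}
\|\sL(\zeta_j*u)-\zeta_j*(\lambda u-\bar g)\|_\ell\leq C_\zeta2^{-j\theta}.
\end{equation}
Taking for $\zeta_j$ the kernels of $u\mapsto u_j$ and $u\mapsto2^{-j}\nabla u_j$ gives the other two bounds.
\end{proof}

\section{Regularity of the invariant measure of the EM scheme}\label{s3}

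For $R\geq1$ we use the weight
$$
W(x)=W_R(x)=1+R^\alpha\frac{|x|^2}{R^2+|x|^2},\qquad\|f\|_W=\int|f|W\,\dif x.
$$

\begin{lemma}\label{tail}
For $\eta<\eta_0(\Theta)$, the chain \eqref{em} has a unique invariant probability measure $\mu_\eta$, and $\mu_\eta$ has a density $\rho$. Moreover $\mu_\eta(W_R)+\mu(W_R)\lesssim1$, uniformly in $R\geq1$.
\end{lemma}

\begin{proof}
Let $V(x)=\log(1+|x|^2/R^2)$. By scaling, $\|\sA_xV\|_\infty\lesssim R^{-\alpha}$. For small $\eta$, \eqref{D} and the linear growth of $b$ give $|x+\eta b(x)|^2-|x|^2\leq\eta(C-\kappa_1|x|^2)$. By concavity of the logarithm,
$$
Q_\eta V-V\leq\eta R^{-\alpha}(C-\kappa_1W_R).
$$
Similarly $\sL V\leq R^{-\alpha}(C-\kappa_1W_R)$. So, for either process started at $0$, the time averages of its laws integrate $W_R$ to at most $C/\kappa_1$, for every $R$. They are tight, and by the Feller property their limit points are invariant. The chain has a positive transition density by \eqref{q}, which gives uniqueness and absolute continuity.
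\end{proof}

Uniformly in $R$, the weight satisfies
\begin{equation}\label{W}
\begin{gathered}
W(y+z)\leq2W(y)W(z),\qquad W(z)\leq\<z\>^2,\qquad W(y+z)\leq W(y)\Big(1+\frac{|z|}{1+|y|}\Big)^4,\\
\|\sA_xW\|_\infty+\int_{|z|>1}\frac{W(z)}{|z|^{d+\alpha}}\dif z\lesssim1.
\end{gathered}
\end{equation}
The third bound holds because $W$ is radially increasing and $|\nabla\log W(y)|\leq4/(1+|y|)$. The last line follows by scaling.

\begin{proposition}\label{density}
Uniformly in $\eta<\eta_0$, $R\geq1$ and $j\geq1$, we have $\|K_j*\rho\|_{W_R}\lesssim2^{-j\beta}$.
\end{proposition}

\begin{proof}
Put $p=K_j*\rho$. By \eqref{W} and Lemma \ref{tail}, $\|p\|_W\lesssim1$. We may therefore assume $j\geq j_0$, with $j_0(\Theta)$ large.

\emph{Step 1: contraction.} We claim that
\begin{equation}\label{contr}
\psi_j*f=0\quad\Longrightarrow\quad\|q_s^x*f\|_W\leq\exp(-cs2^{j\alpha})\|f\|_W,\qquad s>0.
\end{equation}
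For $s\leq2^{-j\alpha}$, \eqref{q} shows that $\tilde q=q_s^x-c_0s2^{j\alpha}\psi_j$ is nonnegative if $c_0$ is small. We have $q_s^x*f=\tilde q*f$. By \eqref{W}, $q_s^x*W\leq W+Cs$ and $\psi_j*W\gtrsim W$. Thus $\tilde q*W\leq(1+Cs-c_1s2^{j\alpha})W$, which proves the claim for these $s$. The general case follows by iteration.

\emph{Step 2: freezing at a nearby point.} Let $n_s^x=q_s^x(\cdot-sb(x))$ and $f_{x,x'}=K_j(\cdot-x)\psi_j(\cdot-x')$. Invariance gives $p=\int\rho(x)\,n_\eta^x*K_j(\cdot-x)\dif x$. Since $\int\psi_j(\cdot-x')\dif x'=1$, we obtain
$$
p=\int n_\eta^{x'}*\big(p\,\psi_j(\cdot-x')\big)\dif x'+\iint\rho(x)\,(n_\eta^x-n_\eta^{x'})*f_{x,x'}\,\dif x\dif x'=:p^{(1)}+p^{(2)}.
$$
Both $p\,\psi_j(\cdot-x')$ and $f_{x,x'}$ have spectrum in $\{|\xi|\geq\frac3{16}2^j\}$. So \eqref{contr} applies to them and to their images under translation invariant operators.

Put $t=\eta2^{j\alpha}$. By \eqref{W} and the linear growth of $b$, we have $W(y+\eta b(x'))\leq W(y)(1+C\eta\<y-x'\>^4)$. Hence
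$$
\|p^{(1)}\|_W\leq\e^{-ct}(1+C\eta)\|p\|_W.
$$
For $p^{(2)}$, put $\sL_x^*=\sA_x-b(x)\cdot\nabla$. Duhamel's formula reads
$$
(n_\eta^x-n_\eta^{x'})*f=\int_0^\eta q_s^x*q_{\eta-s}^{x'}*(\sL_x^*-\sL_{x'}^*)f(\cdot-h_s)\,\dif s,\qquad h_s=sb(x)+(\eta-s)b(x').
$$
Splitting the jump integral at $|z|=2^{-j}$ and using \eqref{W}, we get, for smooth $f$,
$$
\|(\sL_x^*-\sL_{x'}^*)f\|_W\lesssim2^{j(\alpha-\beta)}\<2^j(x-x')\>\sum_{i=0}^22^{-ij}\|\nabla^if\|_W.
$$
Also $W(y+h_s)\lesssim W(x)(\<y-x\>+\<y-x'\>)^6$. Since $K$ and $\psi$ are Schwartz functions, it follows that
$$
2^{-ij}\|\nabla^if_{x,x'}(\cdot-h_s)\|_W\lesssim W(x)\,2^{jd}\<2^j(x-x')\>^{-d-2}.
$$
Applying \eqref{contr} and integrating in $x'$ and $x$, we obtain $\|p^{(2)}\|_W\lesssim\e^{-ct}\eta2^{j(\alpha-\beta)}\mu_\eta(W)$. Altogether,
$$
(\e^{ct}-1-C\eta)\|p\|_W\lesssim t\,2^{-j\beta}.
$$
For large $j_0$ the factor on the left is at least $ct/2$.
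\end{proof}

Let $\pi$ be either $\mu_\eta$ or $2^{j\beta}|K_j*\rho|\,\dif x$. We have shown that $\pi$ has bounded mass and that $\pi(|x|\geq R)\lesssim R^{-\alpha}$. Summing over dyadic annuli gives
\begin{equation}\label{Gamma}
\int\ell(x)\big(1\wedge\tau\<x\>\big)\pi(\dif x)\lesssim\Gamma(\tau):=
\begin{cases}\tau^{\alpha\wedge1}\log^{k_\alpha}(\e/\tau),&0<\tau\leq1,\\1,&\tau>1.\end{cases}
\end{equation}

\section{Proof of the upper bounds}\label{s4}

\begin{proof}[Proof of Theorem \ref{upper}]
By Kantorovich duality and mollification, it suffices to bound $\mu_\eta(\bar g)$ for $g$ as in Proposition \ref{poisson}(a). Let $u$ be the corresponding function. Then
\begin{equation}\label{stein}
\mu_\eta(\bar g)=\lambda\mu_\eta(u)-\sum_{j\geq0}\mu_\eta(\sL u_j).
\end{equation}
Termwise integration is justified by \eqref{blocks} with exponent $\gamma$, applied to a multiple of the smooth function $g$. The first term tends to zero as $\lambda\downarrow0$. We estimate the sum uniformly in $\lambda$.

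Fix $j$ and put $\tau=\tau_j=\eta2^{j\ba}$. Let $\chi\equiv0$ if $\tau>1$. If $\tau\leq1$, let $\chi(x)=1\wedge(2-\tau|x|)_+$. Define
$$
U(x,y)=\sL_xu_j(y),\qquad D(x,y)=\frac1\eta\int_0^\eta(I-S_s^x)\sL_xu_j(y)\,\dif s,
$$
and $H(x,y)=(1-\chi(x))U(x,y)+\chi(x)D(x,y)$. Since $\int_0^\eta S_s^x\sL_x\,\dif s=S^x_\eta-I$, we have
\begin{equation}\label{split}
\mu_\eta(\sL u_j)=\int\rho(x)H(x,x)\dif x+\mathcal E_j,\qquad\mathcal E_j:=\eta^{-1}\mu_\eta\big(\chi\,(Q_\eta u_j-u_j)\big).
\end{equation}

\emph{Step 1: the main term.} We show that
\begin{align}
|H(y,y)|&\lesssim2^{-j\theta}\ell(y)(1\wedge\tau\<y\>),\label{H1}\\
|H(x,y)-H(y,y)|&\lesssim2^{-j(\beta+\theta)}\ell(x)(1\wedge\tau\<x\>)\<2^j(x-y)\>^4.\label{H2}
\end{align}
By \eqref{bern} and \eqref{blocks},
\begin{equation}\label{U}
|U(y,y)|\lesssim2^{-j\theta}\ell(y),\qquad|U(x,y)-U(y,y)|\lesssim2^{-j(\beta+\theta)}\ell(x)\<2^j(x-y)\>^2.
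\end{equation}
This settles the case $\tau>1$. Suppose now that $\tau\leq1$.

Fix $y$ and put $\Psi=\sL_yu_j$. Then $D(y,y)$ is the average over $s\in[0,\eta]$ of
\begin{equation}\label{two}
\big[\Psi(y)-\Psi(y+sb(y))\big]+(\Psi-q_s^y*\Psi)(y+sb(y)).
\end{equation}
The second term is bounded by $C\eta\|\sA_y\Psi\|_\ell\,\ell(y)\lesssim2^{-j\theta}\tau\<y\>\ell(y)$. For the first term, \eqref{bern} and the last bound in \eqref{blocks} give
$$
|\nabla\Psi(z)|\leq|\sL\nabla u_j(z)|+|(\sL_y-\sL_z)\nabla u_j(z)|\lesssim2^{j(1-\theta)}\<2^j(z-y)\>\ell(z).
$$
On the segment from $y$ to $y+sb(y)$ we have $2^j|z-y|\lesssim\tau\<y\>$ and $\ell(z)\lesssim\ell(y)$. Hence
\begin{equation}\label{D1}
|D(y,y)|\lesssim2^{-j\theta}\ell(y)\,\tau\<y\>(1+\tau\<y\>).
\end{equation}
Next, the frozen operators commute with each other, so
$$
(I-S_s^x)\sL_x-(I-S_s^y)\sL_y=-\int_0^s\big(S_t^x\sL_x+S_t^xS_{s-t}^y\sL_y\big)(\sL_x-\sL_y)\,\dif t.
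$$
For $t,t'\leq\eta$ we have $|S_t^xS_{t'}^yf(y)|\lesssim(\ell(x)+\ell(y))\|f\|_\ell$. Thus \eqref{bern} and \eqref{blocks} give
\begin{equation}\label{D2}
|D(x,y)-D(y,y)|\lesssim2^{-j(\beta+\theta)}\ell(x)\,\tau\<x\>\<2^j(x-y)\>^3.
\end{equation}
Note that $1-\chi(x)\leq1\wedge\tau\<x\>$, and that $\tau\<x\>\leq3$ on the support of $\chi$. So \eqref{H1} follows from \eqref{U} and \eqref{D1}. For \eqref{H2}, write
\begin{align*}
H(x,y)-H(y,y)={}&(1-\chi(x))\big(U(x,y)-U(y,y)\big)+\chi(x)\big(D(x,y)-D(y,y)\big)\\
&+(\chi(x)-\chi(y))\big(D(y,y)-U(y,y)\big).
\end{align*}
The first two terms are controlled by \eqref{U} and \eqref{D2}. If the third is nonzero, then $\tau\<y\>\lesssim\<x-y\>$. Moreover $|\chi(x)-\chi(y)|\leq\tau2^{-j}\<2^j(x-y)\>$. As $\beta\leq1$, \eqref{U} and \eqref{D1} give the required bound for this term as well.

For $j\geq1$ we have $K_j*H(x,\cdot)=H(x,\cdot)$. Combining \eqref{freeze}, \eqref{H1}, \eqref{H2} and \eqref{Gamma}, we obtain
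\begin{equation}\label{main}
\Big|\int\rho(x)H(x,x)\dif x\Big|\lesssim2^{-j(\beta+\theta)}\Gamma(\tau_j).
\end{equation}
For $j=0$ this follows directly from \eqref{H1} and \eqref{Gamma}.

\emph{Step 2: the cut-off error.} We have $\mathcal E_j=0$ if $\tau>1$. Let $\tau\leq1$ and $R=1/\tau$, and take $Y_0\sim\mu_\eta$. By stationarity, $\E(\chi u_j)(Y_1)=\E(\chi u_j)(Y_0)$. Hence
$$
\mathcal E_j=-\eta^{-1}\E\big[(\chi(Y_1)-\chi(Y_0))u_j(Y_1)\big].
$$
By \eqref{q}, the event $\{\kappa_0|L_\eta|>R/8\}$ contributes at most $C\eta R^{-\alpha}\log(\e R)$ to $\E[|\chi(Y_1)-\chi(Y_0)|\ell(Y_1)]$. Off this event, $\chi(Y_1)\neq\chi(Y_0)$ forces $R/2\leq|Y_0|\leq3R$. In that case
$$
\ell(Y_1)\lesssim\log(\e R),\qquad|\chi(Y_1)-\chi(Y_0)|\lesssim\eta+1\wedge\tau|L_\eta|.
$$
By Lemma \ref{tail} and independence,
$$
|\mathcal E_j|\lesssim2^{-j(\alpha+\theta)}\tau^\alpha\log(\e/\tau)\Big(1+\eta^{-1}\E\big[1\wedge\tau|L_\eta|\big]\Big).
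$$
The quantity $\eta^{-1}\E[1\wedge\tau|L_\eta|]$ is $O(1)$ if $\alpha<1$. If $\alpha>1$, it is at most $C\tau\eta^{1/\alpha-1}\leq C2^{j(\alpha-1)}$. If $\alpha=1$, it is at most $C\tau|\log\eta|$. Consequently
$$
|\mathcal E_j|\lesssim2^{-j(\beta+\theta)}\Gamma(\tau_j)+{\bf1}_{\alpha=1}\,\eta|\log\eta|\,\tau_j\log(\e/\tau_j).
$$

\emph{Step 3: summation.} Since $\tau_j^{\alpha\wedge1}=\eta^{\alpha\wedge1}2^{j\alpha}$, we conclude that
$$
\sum_j|\mu_\eta(\sL u_j)|\lesssim\eta^{\alpha\wedge1}\sum_{\tau_j\leq1}2^{j(\alpha-\beta-\theta)}\log^{k_\alpha}(\e/\tau_j)+\eta^{(\beta+\theta)/\ba}+{\bf1}_{\alpha=1}\eta|\log\eta|.
$$
If $\beta+\theta<\alpha$, the sum on the right is dominated by its last term. If $\beta+\theta>\alpha$, it is dominated by its first term. If $\beta+\theta=\alpha$, it has $O(|\log\eta|)$ terms, each $O(|\log\eta|^{k_\alpha})$. In all cases the right side is $O(\eta^r|\log\eta|^k)$.
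\end{proof}

\begin{proof}[Proof of Theorem \ref{w1}]
Condition \eqref{M} implies \eqref{D} with other constants, and $\mu,\mu_\eta$ have first moments by Lemma \ref{tail}. By truncation and mollification it suffices to take $g$ as in Proposition \ref{poisson}(b). For fixed $g$, \eqref{erg} bounds $\|u\|_\ell$ uniformly in $\lambda$. So \eqref{stein} holds, and its first term vanishes in the limit. The blocks $j\geq1$ are estimated exactly as above, with $\theta=\beta=\gamma$. It remains to prove $|\mu_\eta(\sL u_0)|\lesssim\eta$.

For this block take $\chi\equiv1$. Then $\mathcal E_0=0$ by invariance, and $\mu_\eta(\sL u_0)=\int D(y,y)\mu_\eta(\dif y)$. The proof of \eqref{D1} remains valid, using \eqref{bern} with $[u]$. It gives $|D(y,y)|\lesssim\eta\<y\>\ell(y)$ when $\eta\<y\>\leq1$, and it bounds the second term in \eqref{two} by $C\eta\<y\>\ell(y)$ for all $y$.

Let $\eta\<y\>>1$ and $z=y+sb(y)$. By \eqref{Lu}, $\sL u_0=\lambda u_0-\phi*\bar g+O(\ell)$. Since $[u]\lesssim1$ and $g$ is Lipschitz,
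$$
|\Psi(z)-\Psi(y)|\leq|\sL u_0(z)-\sL u_0(y)|+|(\sL_y-\sL_z)u_0(z)|\lesssim\<z-y\>\ell(y)\lesssim\eta\<y\>\ell(y).
$$
Thus $|D(y,y)|\lesssim\eta\<y\>\ell(y)$ for all $y$. Finally $\mu_\eta(\<\cdot\>\ell)\lesssim1$, because $\alpha>1$.
\end{proof}

\section{Sharpness of the convergence rates}\label{s5}

\subsection{Time-changed OU processes}
For a function $a:\R\to[\frac12,\frac32]$, take
\begin{equation}\label{ex}
b(x)=-\big(a(x_1)x_1,x_2,\dots,x_d\big),\qquad\sigma(x)=a(x_1)^{1/\alpha}\,\mathbb I.
\end{equation}
The first coordinate is autonomous for both \eqref{sde} and \eqref{em}, and projections decrease $\Wt$. So we work on $\R$.

Let $\sA$, $T_t$ and $q_t$ be the generator, semigroup and density of the first coordinate of $L$. Recall the classical bounds $|\p^iq_t(x)|\lesssim t(t^{1/\alpha}+|x|)^{-1-\alpha-i}$. The generator of the SDE is $a(x)(\sA-x\p)$, a time change of the OU generator. Hence
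$$
\mu(\dif x)=c_a\frac{p(x)}{a(x)}\dif x,\qquad p=q_{1/\alpha},\quad c_a\asymp1.
$$
The transition operator of the scheme is $Q_\eta f(x)=\cQ_{\eta a(x)}f(x)$, where $\cQ_tf(x)=T_tf((1-t)x)$.

Fix a nonzero $\varphi\in C_c^\infty((1,2))$ with $0\leq\varphi\leq1$. For $1\leq R\leq N$ put
$$
\omega=\frac NR,\qquad\delta=\frac{\omega^{-\gamma}}{2R},\qquad v(x)=\varphi(x/R)\cos(N\log x),\qquad\tilde v(x)=\varphi(x/R)\sin(N\log x).
$$
For $f\in\{v,\tilde v\}$, the functions $\delta f$ and $x\delta f$ are $O(\omega^{-\gamma})$, and their derivatives are $O(\omega^{1-\gamma})$. So if $a-1$ is a sum of such functions $\delta f$ with disjoint supports, then \eqref{ex} is admissible, with constants independent of the parameters $R,N$ used.

\begin{lemma}\label{bump}
Let \eqref{ex} be admissible, and suppose that $a=a_0:=1+\delta f$ on $[R/2,4R]$.
\begin{enumerate}[\rm(a)]
\item Let $\alpha\leq1$, $f=\tilde v$ and $N=2\pi/|\log(1-\eta)|$. If $\delta$ and $\eta\omega^\alpha$ are small enough, then $\Wt(\mu,\mu_\eta)\gtrsim\omega^{-\beta-\theta}R^{-\alpha}$.
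\item Let $\alpha\geq1$, $f=v$ and $\omega=M\eta^{-1/\alpha}$, where $M=M(R)$ is large. Then $\Wt(\mu,\mu_\eta)\geq c(R)\eta^{(\gamma+\theta)/\alpha}$ for $\eta\leq\eta(R)$.
\end{enumerate}
The constants do not depend on the values of $a$ outside $[R/2,4R]$.
\end{lemma}

\begin{proof}
We test against $G(x)=\cQ_{\eta a_0(x)}v(x)-v(x)$. Put $F(s,x)=s^{-1}(\cQ_{\eta s}v(x)-v(x))$ for $s\in[\frac12,\frac32]$.

The primitive of $v$ is $O(1/\omega)$, and $1/N\leq2\delta$. Integration by parts therefore gives
$$
|\cQ_tv(x)|\lesssim t\,\omega^{-1}R^{-1-\alpha}\lesssim t\delta R^{-\alpha},\qquad x\notin[R/2,4R],\ t\leq\tfrac14.
$$
Since $G=Q_\eta v-v$ on $[R/2,4R]$ and $\mu_\eta(Q_\eta v-v)=0$, we get
$$
\mu_\eta(G)=O(\eta\delta R^{-\alpha}),\qquad c_a^{-1}\mu(G)=\int p(x)F(a_0(x),x)\dif x+O(\eta\delta R^{-\alpha}).
$$
With $t'=(1-\eta)^\alpha/\alpha+\eta$, two integrations by parts show that $\int pF(1,\cdot)=\int(q_{t'}-p)v=O(R^{-\alpha}N^{-2})$. Expanding in $s$ at $s=1$, we obtain
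\begin{equation}\label{expand}
c_a^{-1}\big(\mu(G)-\mu_\eta(G)\big)=\delta\int pf\,\p_sF(1,\cdot)+O\Big(\delta R^{-\alpha}\big(\eta+N^{-1}+\delta\sup|\p_s^2F|\big)\Big),
\end{equation}
where the supremum is over $s\in[\frac12,\frac32]$ and $x\in[R,2R]$. For large $N$ we have $\int pf^2\asymp R^{-\alpha}$. Treating $x$ as a parameter, we also have
\begin{equation}\label{ds}
\p_s^i\cQ_{\eta s}v(x)=\big[(\eta\sA-\eta x\p)^iT_{\eta s}v\big]((1-\eta s)x).
\end{equation}

(a) Here $\eta R\omega=\eta N=2\pi+O(\eta)$ and $\|\sA^i\p^lv\|_\infty\lesssim\omega^{i\alpha+l}$. By \eqref{ds}, $|\p_s^i\p_x^l\cQ_{\eta s}v|\lesssim\omega^l$ on $[R,2R]$ for $i\leq2$ and $l\leq1$. The choice of $N$ gives the resonance identity
$$
v((1-\eta)x)=\varphi((1-\eta)x/R)\cos(N\log x).
$$
Consequently $\|\p_x^lF(1,\cdot)\|_\infty\lesssim\eta\omega^{\alpha+l}$ for $l=0,1$. On $[R,2R]$ it follows that
$$
\p_sF(1,x)=-\eta xv'((1-\eta)x)+O(\eta\omega^\alpha)=2\pi\tilde v(x)+O(\eta\omega^\alpha).
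$$
Thus \eqref{expand} is at least $c\delta R^{-\alpha}$. Since $\delta\asymp\eta\omega^{1-\gamma}\leq\eta\omega^\alpha$, we also have $\|G\|_\infty+\omega^{-1}\|G'\|_\infty\lesssim\eta\omega^\alpha$. So the Lipschitz constant of $G$ for ${\bf d}_\theta$ is $O(\eta\omega^{\alpha+\theta})$. The quotient of these two bounds is of order $\omega^{1-\gamma-\alpha-\theta}R^{-\alpha}=\omega^{-\beta-\theta}R^{-\alpha}$.

(b) Writing $v$ as the derivative of its primitive, we get $\|\sA^i\p^lT_tv\|_\infty\lesssim\omega^{-1}t^{-i-(l+1)/\alpha}$. Since $\alpha\geq1$, \eqref{ds} gives $|\p_s^i\cQ_{\eta s}v|\leq C_R/M$ on $[R,2R]$ for $i\leq2$. Hence $\p_sF(1,\cdot)=v+O(C_R/M)$ and $|\p_s^2F|\leq C_R$ there. Fix $M$ large and then take $\eta$ small. Then \eqref{expand} is at least $c\delta R^{-\alpha}$. Moreover $\|G\|_\infty\leq2$ and $\|G'\|_\infty\leq C_R\omega$. Therefore $\Wt(\mu,\mu_\eta)\geq c(R)\omega^{-\gamma-\theta}$.
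\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} {\rm(i)} and {\rm(ii)}]
Suppose first that $\beta+\theta<\alpha$. Use Lemma \ref{bump}(a) if $\alpha<1$, and Lemma \ref{bump}(b) if $\alpha\geq1$. For each fixed $R$ it gives the lower bound $c(R)\eta^r$ for small $\eta$. The choice $R=1$, $a=a_0$ proves (i). For (ii), put $R_n=8^n$ and choose $\eta_n\downarrow0$ so small that the lemma applies and $c(R_n)\geq1/|\log\eta_n|$. Let $a-1$ be the sum of the corresponding functions $\delta f$. The interval $[R_n/2,4R_n]$ meets the support of the $n$th summand only, so the lemma applies for every $n$.

Suppose next that $\beta+\theta\geq\alpha$ and $\alpha\leq1$. Lemma \ref{bump}(a) with $R=N$ gives the lower bound $c\eta^\alpha$, which is (i). For (ii) take
$$
a(x)=1+\sum_{n\geq1}\frac{\varphi(x/R_n)}{2R_n}\sin(R_n\log x),\qquad\eta_n=1-\e^{-2\pi/R_n}.
$$
All derivatives of $b$ and $\sigma$ of positive order are bounded. If $\|\varphi\|_{C^1}$ is small, then $(xa(x))'\geq\frac12$, so $-b$ is strongly monotone.

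Finally, if $\beta+\theta\geq\alpha>1$, take $a\equiv1$. As computed in \cite[Appendix B]{CXZZ24}, $\mu_\eta$ then has density $q_t$ with
$$
t=\frac{\eta}{1-(1-\eta)^\alpha}=\frac1\alpha+\frac{\alpha-1}{2\alpha}\eta+O(\eta^2).
$$
The test function $\cos x$ gives $\Wt(\mu,\mu_\eta)\gtrsim\eta$.
\end{proof}

\subsection{The logarithmic loss}

\begin{proof}[Proof of Theorem \ref{lower} {\rm(iii)}]
Set $\sigma=\mathbb I$ and $b_i(x)=-x_i$ for $i\geq4$. After projecting, we may work in $\R^3$, where the noise has L\'evy density a constant multiple of $|z|^{-3-\alpha}$. Write $x=(x_1,y)$ with $y\in\R^2$.

We shall fix $\eps\in(0,\frac14)$ and $S\geq2$, then a large $M$, and finally let $\eta\to0$. In this proof, $c_1,C_1$ depend only on $d,\alpha$. Constants in $O(\cdot)$ may depend on $\eps,S$, but not on $M,\eta$. Put
$$
R=\frac M\eta,\qquad N=\frac{2\pi}{|\log(1-\eta)|},\qquad n_*=\Big\lfloor\frac{\log R}{100}\Big\rfloor,\qquad s_n=S+2+n.
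$$
For $x_1>0$ define
$$
s(x)=\log(R/x_1),\qquad w(x)=M^{-2}\e^{2s(x)}y,\qquad\cT_i=\{x_1>0,\ |y|\leq ix_1^2/R\}=\{|w|\leq iR/M^2\}.
$$

\emph{Step 1: the drift.} Let ${\bf h}=(\frac12,0)$ and
$$
A(t)=\Z^2+\{|w|\leq t\},\qquad B(t)={\bf h}+A(t),\qquad\Sigma=\Z^2+[-\tfrac12+\eps,\tfrac12-\eps]^2.
$$
Choose a smooth $9\Z^2$-periodic vector field $V_*(s,w)$, supported in $s\in(\frac12,1)$, whose time-one flow maps $A(0.2)$ into $9A(0.1)$ and $B(0.2)$ into $9B(0.1)$. Such a field exists. On the torus $\R^2/9\Z^2$ the two sets form finitely many disjoint closed discs. We shrink the discs towards their centres, and then move the centres by an isotopy to distinct interior points of the targets.

Define a smooth field $V(s,w)$ as follows:
\begin{itemize}
\item for $s\in[S,S+1]$ it is $\Z^2$-periodic, and its flow maps $\Sigma$ into $A(0.05)$;
\item for $s\in[s_n,s_{n+1}]$, $0\leq n<n_*$, it equals $9^nV_*(s-s_n,9^{-n}w)$;
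\item it vanishes for all other $s$.
\end{itemize}
Let $\zeta\in C_c^\infty((S+1,S+2))$ be a probability density. Let $\chi_0\in C_c^\infty(\R^2)$ equal $1$ on the unit disc. Set
$$
b(x)=\big(-x_1,\,-2y+\mathfrak c(x)\big),\qquad\mathfrak c(x)=M^2\e^{-2s}\chi_0(y/x_1)\big[V(s,w)+\zeta(s)\cos(Ns){\bf h}\big],
$$
with $\mathfrak c=0$ for $x_1\leq0$. For small $\eta$ we have $|\mathfrak c|\leq R^{0.01}$, and $x_1\geq R^{0.98}$ on the support of $\mathfrak c$. On that support $|\nabla s|=1/x_1$ and $|\nabla w|=O(M^{-2}\e^{2s})$. Also $\nabla_wV=O(1)$ and $N/R=O(1/M)$. Hence $|\nabla\mathfrak c|=O(M)$, and $b$ is admissible with constants independent of $\eta$. The cut-off $\chi_0(y/x_1)$ equals $1$ on $\cT_4\cap\{s\geq S\}$.

Let
$$
\mathcal U=\bigcup_{n<n_*}\big\{x\in\cT_2:\ s(x)-s_n\in[\tfrac18,\tfrac38],\ w(x)\in9^nB(0.2)\big\},
$$
and let $\mathcal U^+$ be its open unit neighbourhood. For large $M$, each $x\in\mathcal U^+$ lies in $\cT_{5/2}$ and satisfies $s(x)-s_n\in[\frac1{16},\frac7{16}]$ and $w(x)\in9^nB(0.25)$ for some $n<n_*$. By the definition of the metric,
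\begin{equation}\label{sep}
\Wt(\mu,\mu_\eta)\geq\mu_\eta(\mathcal U)-\mu(\mathcal U^+).
\end{equation}

\emph{Step 2: trajectories.} Choose $K_0$ so that $\Omega_0=\{|L_t|\leq K_0\e^{t/10}\text{ for all }t\geq0\}$ has probability at least $1-\eps$. Let the starting point $z\in\cT_3$ satisfy $|s(z)|\leq S$ and $w(z)\in\Sigma$. We claim that, on $\Omega_0$ and up to time $T_*=n_*+2S+3$, the following hold.
\begin{enumerate}[(1)]
\item The solution of the SDE does not visit $\mathcal U^+$.
\item If moreover $z\in\cT_1$ and $\cos(Ns(z))\geq0.9$, then the scheme stays in $\{x_1\geq R^{0.98}\}$ and visits $\mathcal U$ at least $n_*/(5\eta)$ times.
\end{enumerate}
Write either process as $X_t=z+\int_0^tb(X_{\underline t'})\dif t'+L_t$, where $\underline t=t$ for the SDE and $\underline t=\eta\lfloor t/\eta\rfloor$ for the scheme. The first coordinate solves a linear equation. Integration, or summation, by parts gives
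\begin{equation}\label{clock}
s(X_{\underline t})=s(z)+\vartheta\underline t+O(\e^{1.1t}/R).
\end{equation}
Here $\vartheta=1$ for the SDE, and $\vartheta=2\pi/(N\eta)=1+O(\eta)$ for the scheme. With $\bar s_t=s(z)+t$, it follows that $s(X_{\underline t})=\bar s_t+O(\eta\e^{1.1t})$.

In the same way, the second component satisfies $y_{\underline t}=(1+o(1))\e^{-2t}y_0+O(R^{0.01})$. Hence $X_{\underline t}\in\cT_4$, and $X_{\underline t}\in\cT_2$ if $z\in\cT_1$. Also $y_t-y_{\underline t}=O(M\e^{-2t}+\e^{t/10})$.

Put $\bar w_t=M^{-2}\e^{2\bar s_t}y_t$. Since $\e^{2.1}<9$, these bounds give $w(X_{\underline t})=\bar w_t+O(9^t/M)$. If $L^y$ denotes the last two coordinates of $L$, then
$$
\dif\bar w_t=M^{-2}\e^{2\bar s_t}\big[2(y_t-y_{\underline t})\dif t+\mathfrak c(X_{\underline t})\dif t+\dif L_t^y\big].
$$
Therefore, for $0\leq t_2-t_1\leq2S$,
\begin{equation}\label{track}
\bar w_{t_2}-\bar w_{t_1}=\int_{t_1}^{t_2}\big[V(\bar s_t,\bar w_t)+\zeta(\bar s_t)\cos\big(Ns(X_{\underline t})\big){\bf h}\big]\dif t+O(9^{t_2}/M).
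\end{equation}
By \eqref{clock}, on the support of $\zeta(\bar s_t)$ the phase $Ns(X_{\underline t})$ equals $N\bar s_t+O(1/M)$ for the SDE. For the scheme it equals $Ns(z)+O(1/M)$ modulo $2\pi$. So the total integral of the $\zeta$-term is $O(1/M)$ for the SDE, and $\cos(Ns(z)){\bf h}+O(1/M)$ for the scheme.

Apply Gronwall's inequality to \eqref{track} on successive stages, taking $M$ large. When $\bar s_t=S+1$, we have $\bar w_t\in A(0.06)$. When $\bar s_t=s_0$, we have $\bar w_t\in A(0.12)$ in case (1) and $\bar w_t\in B(0.12)$ in case (2). On $[s_n,s_{n+1}]$ the deviation from the flow of $V$ is $O(9^n/M)$, which is at most $9^n/100$. By induction, $\bar w_t$ lies in $9^nA(0.12)$, respectively $9^nB(0.12)$, when $\bar s_t=s_n$. Since $V=0$ for $s\in[s_n,s_n+\frac12]$, the point $w(X_{\underline t})$ lies in $9^nA(0.14)$, respectively $9^nB(0.14)$, while $\bar s_t$ is in this interval. As $A(0.14)\cap B(0.25)=\emptyset$, both claims follow.

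\emph{Step 3: the mass under $\mu_\eta$.} The set
$$
E=\{z\in\cT_1:\ |s(z)|\leq1,\ w(z)\in\Sigma,\ \cos(Ns(z))\geq0.9\}
$$
has volume at least $c_1R^3$ for small $\eta$. By Lemma \ref{tail} there is a ball $\mathcal B$, independent of $\eta$, with $\mu_\eta(\mathcal B)\geq\frac12$. By \eqref{q}, one step from $\mathcal B$ lands in $E$ with probability at least $c_1\eta R^{-\alpha}$. From $E$, with probability at least $\frac34$, claim (2) gives $n_*/(5\eta)$ visits to $\mathcal U$ before the chain returns to $\mathcal B$. Decomposing the stationary chain according to its last visit to $\mathcal B$, we obtain
\begin{equation}\label{massE}
\mu_\eta(\mathcal U)\geq c_1n_*R^{-\alpha}.
\end{equation}

\emph{Step 4: the mass under $\mu$.} Run the stationary solution on $[0,T]$ with $T=2\log R$. Call a jump of $L$ large if its size exceeds $R^{3/4}$, and let $L'$ be $L$ with the large jumps removed. We discard the following events:
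\begin{itemize}
\item $|X_0|>R^2$;
\item $\sup_{t\leq T}|L'_t|>R^{4/5}$;
\item there are at least two large jumps;
\item there is a large jump and $|X_0|>R^{4/5}$.
\end{itemize}
By Lemma \ref{tail} and the exponential martingale inequality for $L'/R^{3/4}$, their total probability is $o(R^{-\alpha})$.

On the remaining event, $X_T\in\mathcal U^+$ requires a large jump, at some time $T-t$. The position just before it is $O(R^{4/5})$. If $z=(z_1,z')$ is the position just after it, then $X_T=(\e^{-t}z_1,\e^{-2t}z')+O(R^{4/5})$. On $\mathcal U^+$ we have $x_1^2/R\geq R^{0.96}$. It follows that $z\in\cT_3$, $z_1\geq R^{0.97}$ and $s(z)+t\in[s_0,s_{n_*}]$. The compensation formula and the strong Markov property give
$$
\mu(\mathcal U^+)\leq C_1\int_{\cT_3}\int_{\{t\geq0:\ s(z)+t\in[s_0,s_{n_*}]\}}P_t{\bf1}_{\mathcal U^+}(z)\,\dif t\,\frac{\dif z}{|z|^{3+\alpha}}+o(R^{-\alpha}).
$$
The time interval has length at most $n_*$. Under the measure $|z|^{-3-\alpha}\dif z$, the set $\cT_3$ has mass at most $C_1R^{-\alpha}$. We split it into three parts.
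\begin{itemize}
\item The part where $|s(z)|>S$ has mass at most $C_1(\e^{-\alpha S}+\e^{-(2-\alpha)S})R^{-\alpha}$.
\item The part where $|s(z)|\leq S$ and $w(z)\notin\Sigma$ has mass at most $C_1\eps R^{-\alpha}$ for small $\eta$. Indeed, for fixed $z_1$ the condition $w(z)\notin\Sigma$ defines a periodic set of density at most $4\eps$, whose period $O(M^2)$ is negligible compared with $R$.
\item On the rest, $P_t{\bf1}_{\mathcal U^+}(z)\leq\eps$ by claim (1).
\end{itemize}
Since $\alpha\leq1$, we conclude that
$$
\mu(\mathcal U^+)\leq C_1(\eps+\e^{-\alpha S})n_*R^{-\alpha}+o(R^{-\alpha}).
$$
Choose $\eps$ and $S$ so that $C_1(\eps+\e^{-\alpha S})$ is less than half the constant in \eqref{massE}, and then fix $M$. By \eqref{sep} and \eqref{massE},
$$
\Wt(\mu,\mu_\eta)\geq cn_*R^{-\alpha}\geq c'\eta^\alpha|\log\eta|.\qedhere
$$
\end{proof}

\end{document}
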